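\documentclass[final]{siamltex}

\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}

\title{Exact Hyperbolicity and Complete Coding of Fractal Scatterings in Weak Interactions of Solitary Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak interactions of two solitary waves in generalized nonlinear Schr\"odinger equations are modeled by an ODE system with one parameter $\eps$. Its fractal scattering has been described through an approximate separatrix map for $|\eps|\ll1$. In this paper the ODEs themselves are analyzed, without approximation, for all $0<\eps<2$. Their variational equations are reduced to a $2\times2$ system which preserves a cone along every orbit. It follows that all periodic orbits are unstable, that orbits trapped in both time directions are coded one-to-one by binary sequences, and that almost every orbit of negative energy escapes. For equal-amplitude initial conditions, the exit-velocity graph is shown to have exactly one hill for each finite binary sequence. The bound $\eps<2$ is sharp, since linearly stable periodic orbits exist just beyond it.
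\end{abstract}

\section{Introduction}
Two solitary waves that are far apart still act on each other through their tails. In the integrable nonlinear Schr\"odinger (NLS) equation, this weak interaction is described by the perturbation theory of Karpman and Solov'ev \cite{KS}, and its outcome is regular. Without integrability, the outcome of a wave interaction can depend on the initial conditions in a fractal way. This was found numerically for kink collisions \cite{CSW,AOM}, and Goodman and Haberman explained it by separatrix maps for collective-coordinate models \cite{GH}. For weak interactions in generalized NLS equations, Zhu and Yang observed fractal scattering and derived an ODE model with a single parameter $\eps$ \cite{ZY}. Zhu, Haberman and Yang reduced this model to a second-order map for small $\eps$ \cite{ZHY1,ZHY2}. In \cite{ZHY3}, they used the singular curves of the map to label the hills of the exit-velocity graph by binary sequences, and gave a criterion for fractal scattering. Later rigorous work on two-soliton interactions has treated symmetric configurations of the PDE, such as in-phase and opposite-phase pairs \cite{HL} and pairs that separate logarithmically \cite{Ng}. It does not address the fractal.

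The picture in \cite{ZHY3} rests on an asymptotic approximation, while the fractal has detail at every scale. Several questions about the ODEs therefore remain, even for small $\eps$. Does every binary sequence occur, and does it occur only once? Can stable bound states hide between the hills? How far in $\eps$ does the picture extend?

In this paper, we answer these questions. We first show that the linearized ODEs preserve an explicit cone for $0<\eps<2$. We then classify all orbits of negative energy, and prove that their binary sequences vary monotonically along curves tangent to the cone. This determines the number, order and shape of the hills for equal-amplitude initial conditions (Result \ref{r4}). It also gives a one-to-one coding of the trapped orbits, and shows that they have measure zero (Result \ref{r5}). Finally, we show that hyperbolicity is lost at $\eps=2$ (Result \ref{r6}). All of these are theorems about the ODEs, whose relation to the PDE remains the asymptotic one of \cite{ZY}.

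Several of our tools are classical. Monotone quadratic forms and invariant cones were developed by Lewowicz \cite{Le} and Wojtkowski \cite{Wo}. Our treatment of singular orbits follows McGehee \cite{Mc} and Devaney \cite{De}. Reading a binary itinerary as a real number is Gutzwiller's device for the anisotropic Kepler problem \cite{Gu}. The ingredient that appears to be new is the exact system (\ref{FR}).

\section{Previous work}
We recall what is needed from \cite{ZY,ZHY1,ZHY2,ZHY3}. The PDE is
\[
iU_t+U_{xx}+N(|U|^2)U=0 .
\]
Take two well-separated solitary waves with propagation constants close to $\beta$. Let $\psi$ be their phase difference, and let $-\zeta/\sqrt\beta$ be their distance. In a rescaled time $\tau$, the model of \cite{ZY} is
\begin{equation}\label{ode}
\ddot\zeta=e^\zeta\cos\psi,\qquad \ddot\psi=h\,e^\zeta\sin\psi,\qquad h=1+\eps=\frac{\mathcal P}{2\beta\mathcal P_\beta},
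\end{equation}
where $\mathcal P(\beta)$ is the power of one wave. For $N=|U|^\alpha$ one has $h=\alpha/(4-\alpha)$, so $0<\eps<2$ means $2<\alpha<3$. The sign of $\dot\psi$ tells which wave is the higher one. We regard $\psi$ as an angle.

These ODEs conserve
\[
H=\tfrac12\dot\zeta^2-\tfrac1{2h}\dot\psi^2-e^\zeta\cos\psi .
\]
They are invariant under time reversal, under the phase flip $\psi\to-\psi$, and under the scaling
\begin{equation}\label{scale}
\big(\zeta(\tau),\psi(\tau)\big)\to\big(\zeta(\lambda\tau)+2\log\lambda,\ \psi(\lambda\tau)\big),
\end{equation}
which multiplies $H$ by $\lambda^2$. The fractals of \cite{ZHY3} lie in the region $H<0$, where (\ref{scale}) allows us to set $H=-1$.

For $|\eps|\ll1$ and orbits near a separatrix, (\ref{ode}) was reduced in \cite{ZHY1,ZHY2} to
\[
m_{n+1}=m_n-\frac{\mathrm{sgn}(\eps q_n)}{q_n^2},\qquad q_{n+1}=q_n+2m_{n+1}.
\]
For $\eps>0$, this map has a singular curve for each finite binary sequence \cite{ZHY3}. The curves form nested cascades, and each intersection with a curve of initial conditions predicts a peak of the exit velocity. The criterion of \cite{ZHY3} is that, for $|\eps|\ll1$, fractal scattering occurs when $\eps>0$ and the initial curve meets the fractal region of the map. The authors note that the assumptions behind the map are not met by their unequal-amplitude initial conditions. We will not use the map below.

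\section{Analysis of the variational equations}
Put $p=\dot\zeta$, $\omega=\dot\psi$ and $c+is=e^{\zeta+i\psi}$. Then
\begin{equation}\label{poly}
\dot p=c,\quad \dot\omega=hs,\quad \dot c=pc-\omega s,\quad \dot s=ps+\omega c,\qquad H=\tfrac12p^2-\tfrac1{2h}\omega^2-c .
\end{equation}
Thus $(p,\omega,s)$ are coordinates on each level set of $H$. Since $(c,s)\ne(0,0)$, the function $p$ cannot vanish on a time interval. Indeed, that would force $c=0$, then $\omega=0$, and then $s=0$.

By a \emph{variation} we mean a tangent vector to a level set of $H$, transported by the linearized flow. It satisfies $\delta c=p\,\delta p-\omega\,\delta\omega/h$. Define
\begin{equation}\label{defs}
\begin{aligned}
F&=h\,\delta s-h\omega\,\delta p-p\,\delta\omega, & P&=c\,\delta\omega-hs\,\delta p,\\
R&=P-pF, & Q&=e^{-2\zeta}FR .
\end{aligned}
\end{equation}
If $P=0$, then $(\delta p,\delta\omega)$ is a multiple of $(\dot p,\dot\omega)$. If also $F=0$, then $\delta s$ is the same multiple of $\dot s$. Hence $F$ and $R$ vanish together exactly on the flow direction, and they are coordinates for variations transverse to the flow. We call a variation \emph{positive} if $F\ge0$, $R\ge0$ and $(F,R)\ne(0,0)$.

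\begin{result}\label{r1}
The following hold at every value of $H$.
\begin{enumerate}
\item[(a)] For all $\eps>-1$, every variation satisfies
\begin{equation}\label{FR}
\dot F=\eps\,(R+pF),\qquad \dot R=(2-\eps)\,p\,(R+pF).
\end{equation}
\item[(b)] Let $0<\eps<2$ and $\nu=\sqrt{\eps(2-\eps)}$. Then $Q$ is strictly increasing whenever $(F,R)\ne(0,0)$. A variation that is positive at $\tau=0$ has $F,R>0$ for $\tau>0$, and
\begin{equation}\label{growth}
Q(\tau_2)\ge Q(\tau_1)\exp\Big(2\nu\int_{\tau_1}^{\tau_2}|\dot\zeta|\,d\tau\Big),\qquad 0\le\tau_1\le\tau_2 .
\end{equation}
\item[(c)] For $0<\eps<2$, every periodic orbit is hyperbolic. Its unstable multiplier is at least $\exp(\nu\oint|\dot\zeta|\,d\tau)$.
\end{enumerate}
\end{result}

To prove (a), we differentiate (\ref{defs}) along (\ref{poly}):
\begin{align*}
\dot F&=h(s\,\delta p+p\,\delta s+c\,\delta\omega+\omega\,\delta c)-h^2s\,\delta p-h\omega\,\delta c-c\,\delta\omega-hp\,\delta s=\eps P,\\
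\dot P&=(pc-\omega s)\,\delta\omega+hc\,\delta s-h(ps+\omega c)\,\delta p-hs\,\delta c=cF+2pP .
\end{align*}
The last step uses the formula for $\delta c$. Hence $\dot R=\dot P-cF-\eps pP=(2-\eps)pP$. Since $P=R+pF$, this is (\ref{FR}).

For (b), we write (\ref{FR}) as
\[
\frac{d}{d\tau}\big(e^{-\eps\zeta}F\big)=\eps e^{-\eps\zeta}R,\qquad
\frac{d}{d\tau}\big(e^{-(2-\eps)\zeta}R\big)=(2-\eps)p^2e^{-(2-\eps)\zeta}F .
\]
The coefficients are nonnegative, and $p$ vanishes on no interval. So a positive variation has $F,R>0$ at later times. Moreover,
\[
\dot Q=e^{-2\zeta}\big[\eps R^2+(2-\eps)p^2F^2\big]\ge2\nu|p|\,|Q| .
\]
The bracket can vanish on an interval only if $F=R=0$. This proves (b).

For (c), the monodromy matrix of (\ref{FR}) has positive entries by (b), and its determinant is $\exp\oint2p\,d\tau=1$. It therefore has a positive eigenvector. Applying (\ref{growth}) to this eigenvector gives the bound.

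\section{Singular orbits and long-time behaviors}
In this section and the next two, $0<\eps<2$. Unless stated otherwise $H=-1$, so that
\begin{equation}\label{energy}
c+\frac{\omega^2}{2h}=1+\frac{p^2}{2}.
\end{equation}
Let $\Sigma$ be the surface $\psi=\pi$, on which the waves have opposite phases. There $\omega^2>2h$, so orbits cross $\Sigma$ transversally. The \emph{itinerary} of a point is the finite or infinite sequence $a_1,a_2,\dots$ of signs of $\omega$ at the crossings with $\tau>0$. For small $\eps$ the crossings correspond to the bounces of \cite{ZHY3}, where the opposite sign convention is used. The \emph{address} of the point is
\[
\Theta=\sum_{n\ge1}a_n2^{-n}\in[-1,1].
\]
The addresses of finite sequences $\ba$, including the empty one, are the dyadic rationals in $(-1,1)$. Each $\ba$ shares its address with exactly two other sequences,
\[
\ba^-=(\ba,-1,1,1,1,\dots),\qquad \ba^+=(\ba,1,-1,-1,-1,\dots).
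\]
A non-dyadic address belongs to a single sequence, which has infinitely many sign changes.

A \emph{turning point} is a point with $\omega=0$ and $s\ne0$. There $c\ge1$ by (\ref{energy}). For $|\psi|<\pi$, the sign of $\ddot\psi$ is that of $\psi$. Hence there is exactly one turning point between two consecutive crossings of opposite signs, and none between two of the same sign. At a turning point, $s$ has the sign of the next crossing.

\begin{result}\label{r2}
Let $0<\eps<2$ and $H=-1$.
\begin{enumerate}
\item[(a)] Every forward orbit is of one of three types. It is \emph{singular} if $\zeta\to+\infty$ in finite time, and then its itinerary is finite. It is \emph{separating} if $\zeta\to-\infty$ and $\dot\zeta\to-V\le0$ as $\tau\to\infty$, and then its itinerary is infinite and eventually constant. Otherwise it exists for all $\tau>0$, its itinerary has infinitely many sign changes, and we call it \emph{trapped}. A separating orbit is called \emph{escaping} if $V>0$ and \emph{marginal} if $V=0$.
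\item[(b)] Let $z\notin\Sigma$ be singular with itinerary $\ba$. Each point near $z$ is either singular with itinerary $\ba$, or escaping with itinerary $\ba^-$ or $\ba^+$. As an escaping point tends to $z$, $V\to\infty$. On a curve through $z$ with positive tangent, the itinerary is $\ba^-$ just before $z$ and $\ba^+$ just after $z$.
\item[(c)] On trapped and marginal orbits that start in a given compact set, $p,\omega,c,s$ are uniformly bounded for $\tau\ge0$.
\item[(d)] For each $V\ge0$, the separating points with exit velocity $V$ have zero volume.
\item[(e)] The address is continuous off $\Sigma$. If it takes two different values on a continuous path that avoids $\Sigma$, then every finite sequence, and every sequence with infinitely many sign changes, whose address lies strictly between these values is an itinerary on the path.
\end{enumerate}
\end{result}

\subsection{Singular orbits and their neighborhoods}\label{sec:sing}
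Following \cite{Mc}, put $u=pe^{-\zeta/2}$, $v=\omega e^{-\zeta/2}$ and $d\sigma=e^{\zeta/2}d\tau$. With primes denoting $d/d\sigma$,
\begin{equation}\label{red}
u'=\cos\psi-\tfrac12u^2,\qquad v'=h\sin\psi-\tfrac12uv,\qquad \psi'=v,
\end{equation}
and $\zeta'=u$. The function
\[
W=\cos\psi+\tfrac1{2h}v^2-\tfrac12u^2=-He^{-\zeta}
\]
satisfies $W'=-uW$. Thus the surface $H=-1$ is the region $W>0$. Its boundary $\mathcal N=\{W=0\}$ is invariant and carries the solutions with $H=0$. We consider only $W\ge0$.

The region $\mathcal E=\{u<-\sqrt2\}$ is forward invariant. In it $p<0$, and $p^2-2e^\zeta$ is positive and nondecreasing, since its derivative is $2p(c-e^\zeta)$. Also $\omega^2\ge h(p^2-2e^\zeta)$. Therefore $\zeta$ decreases at least linearly in $\tau$, $\psi$ rotates forever in one direction, and $p\to-V$ with
\begin{equation}\label{Vbound}
V^2\ge(u^2-2)e^\zeta>0 .
\end{equation}
The convergence is locally uniform, so $V$ is continuous. Conversely, every escaping orbit enters $\mathcal E$. Hence the escaping points form an open set, and off $\Sigma$ their itinerary is locally constant. An orbit that never enters $\mathcal E$ has $-\sqrt2\le u\le\max\{u(0),\sqrt2\}$ and $\limsup u\le\sqrt2$, and it exists for all $\sigma>0$.

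The equilibria of (\ref{red}) are $E_\pm=(u,v,\psi)=(\pm\sqrt2,0,0)$. On $\mathcal N$ we have $u'=-v^2/(2h)$, and $v$ is bounded wherever $u$ is. By LaSalle's principle, a half-orbit in $\mathcal N$ with bounded $u$ converges to $E_+$ or $E_-$.

At $E_+$ the eigenvalues are $-\sqrt2$, in the $u$ direction, and the roots $\lambda_-<0<\lambda_+$ of
\begin{equation}\label{char}
\lambda^2+\lambda/\sqrt2-h=0,
\end{equation}
with eigenvectors $(u,v,\psi)=(0,\lambda_\pm,1)$. Orbits with $W>0$ on the two-dimensional stable manifold $\mathcal S$ of $E_+$ are singular, because $\zeta'\to\sqrt2$ and $d\tau=e^{-\zeta/2}d\sigma$. They cross $\Sigma$ finitely often. The unstable manifold of $E_+$ lies in $\mathcal N$. Let $\Gamma$ be its branch that starts with $\psi>0$, and let $\Gamma_0\subset\mathcal N$ be the forward orbit of $(0,0,\pi/2)$. We claim that both enter $\mathcal E$, with itineraries
\begin{equation}\label{two}
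\Gamma:\ (1,-1,-1,-1,\dots),\qquad \Gamma_0:\ (1,1,1,\dots).
\end{equation}

To see this, note that for $H=0$ the scaling (\ref{scale}) generates a variation. Up to a multiple of the flow direction, it is $(\delta p,\delta\omega,\delta c,\delta s)=(p,\omega,2c,2s)$. It has $F=e^\zeta f$, $R=e^{3\zeta/2}r$ and $Q=e^{\zeta/2}fr$, where
\[
f=2h\sin\psi-(h+1)uv,\qquad r=v\cos\psi-hu\sin\psi-uf .
\]
So $Q\to0$ if the orbit tends to $E_+$ backward or to $E_-$ forward, since $\zeta\to-\infty$ in both cases. As $Q$ is increasing, an orbit on which $Q$ is positive somewhere cannot tend to $E_-$.

On $\Gamma$ near $E_+$, we have $f\sim[2h-\sqrt2(h+1)\lambda_+]\psi$. This is negative, because the left side of (\ref{char}) equals $-h^2\eps/(h+1)^2<0$ at $\lambda=\sqrt2h/(h+1)$. Since $Q$ increases from the limit $0$, we get $Q>0$, and so $f,r<0$ on all of $\Gamma$. Thus $\Gamma$ does not tend to $E_-$. It cannot return to $E_+$, since $u$ decreases. Hence it enters $\mathcal E$. Where $v=0$, the inequality $f<0$ gives $\sin\psi<0$ and $v'<0$, so $v$ changes sign at most once. Where $\psi\in2\pi\mathbb Z$, the inequality $r=v[1+(h+1)u^2]<0$ gives $v<0$, so $\psi$ never reaches $2\pi$. Therefore $\psi$ increases to a point of $(\pi,2\pi)$ and then decreases forever, as claimed.

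At the starting point of $\Gamma_0$, $f=2h$ and $r=0$. So $f,r>0$ afterwards, and $\Gamma_0$ enters $\mathcal E$ for the same reason. Now every zero of $v$ has $v'>0$, so $v$ stays positive. This proves (\ref{two}).

Near $E_+$, write the local stable manifold as $\chi=0$, where $d\chi=dv-\lambda_-d\psi$ at $E_+$. Fix a point $z_1\in\Gamma\setminus\Sigma$ with $u<-2$. By the Hartman--Grobman theorem and continuous dependence, $E_+$ has a neighborhood $\mathcal U$ in which every point with $\chi>0$ follows $\Gamma$ to a point near $z_1$. It then escapes, with the itinerary of $\Gamma$. Points with $\chi<0$ follow the mirror image of $\Gamma$. As $\chi\to0$, the orbit passes arbitrarily close to $z_1$ or its mirror image. There $e^\zeta=1/W\to\infty$, so $V\to\infty$ by (\ref{Vbound}).

Finally, take a positive variation at a point of $\{\chi=0,\ W>0\}$ close to $E_+$. Adding a multiple of the flow direction changes none of $F$, $R$ and $\delta\chi$, so we may assume $\delta\zeta=0$. Then $\delta W=0$, that is, $u\,\delta u=v\,\delta v/h-\sin\psi\,\delta\psi$. Up to errors $o(1)(|\delta\psi|+|\delta v|)$ as the point tends to $E_+$,
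\[
\tilde F:=e^{-\zeta}F=h\,\delta\psi-\sqrt2\,\delta v,\qquad \tilde R:=e^{-3\zeta/2}R=3\,\delta v-\sqrt2h\,\delta\psi .
\]
To the same accuracy, $\delta v=\sqrt2\tilde F+\tilde R$ and $h\,\delta\psi=3\tilde F+\sqrt2\tilde R$. Since $\lambda_-<0$, we obtain $\delta\chi>0$. Together with Result \ref{r1}(b), this proves Result \ref{r2}(b) for all $z\in\mathcal S$.

\subsection{Long-time behaviors of the other orbits}
Consider the orbits that start in a compact set, do not lie on $\mathcal S$, and never enter $\mathcal E$. They avoid $\mathcal U$, and they satisfy $|u|\le C$ for some constant $C$. We claim that $\zeta$ is uniformly bounded above on them.

If not, there are such orbits which reach $\zeta=j$ for the first time at $\sigma_j$, for $j\to\infty$. Then $\sigma_j\to\infty$, and at time $\sigma_j$ we have $u\ge0$ and $W=e^{-j}$. A subsequence of these points converges to some $z_*\in\mathcal N$. On the backward orbit of $z_*$, we have $u\ge0$ by monotonicity, and $u\le C$ by continuous dependence. So this backward orbit tends to $E_+$. Then for large $j$ the $j$-th orbit passes through $\mathcal U$, which is a contradiction.

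These orbits therefore exist for all $\tau>0$, and $p,\omega,c,s$ are uniformly bounded on them. This proves (c). It also shows that all singular orbits lie on $\mathcal S$, which completes (b).

Each of these orbits crosses $\Sigma$ infinitely often. Suppose instead that $|\psi|<\pi$ from some time on. If $\psi\omega\ge0$ and $(\psi,\omega)\neq(0,0)$ at a later time, then $|\psi|$ is convex and increasing afterwards, and it reaches $\pi$. Otherwise $|\psi|$ is convex and nonincreasing, so $\omega\to0$. Then (\ref{energy}) gives $\dot p=c\ge1/2$ for large $\tau$, although $p$ is bounded. Both cases are impossible.

Suppose next that one of these orbits has finitely many turning points. After the last one, define
\begin{equation}\label{Lam}
\Lambda=|\omega|^{1/h}\Big(p-\frac s\omega\Big),\qquad\text{so that}\qquad \dot\Lambda=\eps\,|\omega|^{1/h-2}s^2\ge0
\end{equation}
by (\ref{poly}). At crossings $\Lambda=p|\omega|^{1/h}$ is bounded. Since $\omega$ is bounded, it follows that $\int^\infty s^2d\tau<\infty$. As $\dot s$ and $\ddot s$ are bounded, $s\to0$ and $\dot s\to0$. Hence $\omega c=\dot s-ps\to0$. By (\ref{energy}), $c\le1/2$ implies $\omega^2\ge h$. So $c\ne1/2$ for large $\tau$. Since $c<0$ at crossings, eventually $c<1/2$ and $\omega^2\ge h$, and thus $c\to0$. Therefore $e^\zeta\to0$ and $p=ue^{\zeta/2}\to0$, and the orbit is marginal. This proves (a).

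For (d), the flow preserves the Liouville volume, which is a constant multiple of $d\zeta\,d\psi\,dp/|\omega|$ where $\omega\ne0$. The set
\[
B=\{\zeta\le-1,\ |p+V|\le2e^{\zeta/2}\}
\]
has finite volume, because $|\omega|>1$ on it. An orbit with exit velocity $V$ eventually stays in $B$. For $V=0$ this follows from the bounds on $u$, and for $V>0$ from $|p+V|\le\int_\tau^\infty e^\zeta=O(e^\zeta)$. The points with exit velocity $V$ whose forward orbit stays in $B$ form a forward invariant set of finite volume. None of them is recurrent, so this set is null by Poincar\'e's recurrence theorem. Its preimages under the flow at integer times cover the set in (d).

For (e), each symbol of the itinerary is locally constant off $\Sigma$ wherever it exists. This gives continuity of $\Theta$ at points with infinite itinerary. Near a singular point, $\Theta$ is constant by (b). The claim for non-dyadic addresses is now the intermediate value theorem. For a finite $\ba$ of length $n$, choose a subpath on which $|\Theta-\Theta(\ba)|<2^{-n}$ and $\Theta-\Theta(\ba)$ takes both signs. All itineraries there begin with $\ba$, and $a_{n+1}$ takes both values. By connectedness, $a_{n+1}$ fails to exist at some point, whose itinerary is then $\ba$.

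\section{Structure of fractals in the ODEs}
A \emph{positive curve} is a $C^1$ curve $z(\theta)$ in the surface $H=-1$ which avoids $\Sigma$ and has positive tangents. We pad finite itineraries with zeros and order all itineraries lexicographically. The address respects this order.

\begin{result}\label{r3}
Let $0<\eps<2$. On every positive curve the following hold.
\begin{enumerate}
\item[(a)] The itinerary and the address are nondecreasing in $\theta$. Each finite itinerary occurs at most once.
\item[(b)] Each trapped itinerary occurs at most once.
\item[(c)] On an interval with a fixed, eventually constant itinerary, $V$ is continuous. It is strictly increasing if the final symbol is $1$, and strictly decreasing if the final symbol is $-1$.
\end{enumerate}
\end{result}

To prove (a), suppose that $a_1,\dots,a_n$ are constant and nonzero on an interval. There $a_{n+1}$ is locally constant where it is nonzero. By Result \ref{r2}(b), it passes from $-1$ to $1$ at each of its zeros. So it is nondecreasing and has at most one zero. Induction on $n$ gives (a).

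To prove (b), suppose that $\theta_1<\theta_2$ have the same trapped itinerary. By (a), so do all points between them. For each $k$, their $k$-th turning points form a $C^1$ arc in the surface $\omega=0$. The tangent of this arc differs from the transported variation by a multiple of the flow direction, so it has the same $F$ and $R$. On this surface, (\ref{defs}) becomes
\begin{equation}\label{turn}
F=h\,\delta s,\qquad R=-h\,\delta(ps).
\end{equation}
Let $Q_k(\theta)$ be the value of $Q$ on the $k$-th arc, and let $\Delta$ denote the difference between its two ends. Since $e^\zeta\ge1$ at turning points, the Cauchy--Schwarz inequality gives
\begin{equation}\label{length}
\int_{\theta_1}^{\theta_2}\sqrt{Q_k}\,d\theta\le h\,|\Delta s|^{1/2}\,|\Delta(ps)|^{1/2}.
\end{equation}
By Result \ref{r2}(c), the right side is bounded in $k$.

On the other hand, on each trapped orbit $\dot p\ge1$ at the turning points, and $\ddot p$ is bounded. So $\dot p\ge1/2$ on a time interval of fixed length around each turning point. These intervals are disjoint, since $\dot p<0$ at the crossings between them. Hence $\int^\infty|p|\,d\tau=\infty$. By (\ref{growth}), $Q_k(\theta)$ increases to infinity for every $\theta$. This contradicts (\ref{length}) by monotone convergence.

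To prove (c), we may take the final symbol to be $1$, because the phase flip changes the signs of $F$, $R$ and all symbols. For large $n$, let $\Lambda_n(\theta)=p\,\omega^{1/h}$ be the value of (\ref{Lam}) at the $n$-th crossing. On $\Sigma$ we have $\delta s=0$, so
\[
0<F=-h\,\omega^{1-1/h}\,d\Lambda_n/d\theta .
\]
Thus $\Lambda_n$ is decreasing in $\theta$. By (\ref{Lam}) and (\ref{energy}), it increases with $n$ to the limit
\begin{equation}\label{Linf}
\Lambda_\infty=-V\,[h(V^2+2)]^{1/(2h)}\le0 .
\end{equation}
Hence $V$ is nondecreasing in $\theta$. Also $\Lambda_\infty$ is lower semicontinuous, so $V$ is continuous where it vanishes. Continuity where $V>0$ was shown in Sec.~\ref{sec:sing}.

Suppose that $V$ takes the same value at two points of the interval. Flow the arc between them for a short time, so that $F,R>0$ along it. Every $C^1$-small deformation of this arc with the same ends is a positive curve. By (a) and the monotonicity just proved, $V$ is constant along it. These deformations sweep out an open set, contrary to Result \ref{r2}(d). This completes the proof.

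\subsection{The case of equal-amplitude initial conditions}
Here $\dot\zeta_0=\dot\psi_0=0$, and $H<0$ means $|\psi_0|<\pi/2$. We measure the exit velocity after scaling to $H=-1$. For a fixed initial separation, the unscaled velocity is $(e^{\zeta_0}\cos\psi_0)^{1/2}V$.

\begin{result}\label{r4}
Let $0<\eps<2$, and take equal-amplitude initial conditions.
\begin{enumerate}
\item[(a)] The address is a continuous nondecreasing function of $\psi_0$, from $(-\pi/2,\pi/2)$ onto $[-1,1]$. Every sequence with infinitely many sign changes is the itinerary of exactly one $\psi_0$.
\item[(b)] Every finite sequence $\ba$ is the itinerary of exactly one value $\psi_0=\psi(\ba)$. The level set $\Theta=\Theta(\ba)$ is an interval $[\psi_L,\psi_R]$ with $\psi(\ba)$ in its interior. On $[\psi_L,\psi(\ba))$ the itinerary is $\ba^-$, and $V$ increases continuously and strictly from $0$ to $\infty$. On $(\psi(\ba),\psi_R]$ the itinerary is $\ba^+$, and $V$ decreases continuously and strictly from $\infty$ to $0$.
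\item[(c)] The set $\mathcal C$ of trapped and marginal values of $\psi_0$ is a Cantor set of positive Hausdorff dimension.
\end{enumerate}
\end{result}

After scaling, the initial points are $p=\omega=0$, $c=1$, $s=\tan\psi_0$. They form a positive curve, since $F=h\sec^2\psi_0$ and $R=0$. In the variables of (\ref{red}), this curve is $(0,0,\psi_0)$. Its ends are the starting points of $\Gamma_0$ and of its mirror image. By (\ref{two}), points near $\psi_0=\pm\pi/2$ escape and have $\Theta=\pm1$. Part (a) now follows from Results \ref{r2}(e) and \ref{r3}(a,b).

For (b), the value $\psi(\ba)$ exists by Result \ref{r2}(e) and is unique by Result \ref{r3}(a). The level set is a compact interval by (a). Its ends are neither singular nor escaping, since $\Theta$ is locally constant at such points. So they are marginal. The remaining claims follow from Results \ref{r2}(b) and \ref{r3}(a,c). In the same way, each of the two outer intervals $\Theta=\pm1$ contains exactly one marginal point, at its inner end.

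For (c), the singular and escaping points together form an open set, so $\mathcal C$ is compact. An interval on which $\Theta$ is constant contains at most two points of $\mathcal C$, and any other interval contains a singular point. So $\mathcal C$ contains no interval. By (a) and (b), $\Theta$ is not constant near any point of $\mathcal C$, so trapped points accumulate there. Thus $\mathcal C$ is a Cantor set, and $\Theta(\mathcal C)=[-1,1]$.

To bound its dimension, use the variables $(p,\omega,\varrho,\psi)$ with $\varrho=e^\zeta$. In them the flow extends smoothly across $\varrho=0$. Let $K$ be the closure of the set of all crossing points of orbits from $\mathcal C$. It is compact by Result \ref{r2}(c). The return map to $\psi=\pi$ is defined and smooth near each point of $K$. Indeed, $\psi$ rotates uniformly if $\varrho=0$, and points of $K$ with $\varrho>0$ are not singular, by the openness just noted. So this map is Lipschitz on $K$, with some constant $L\ge2$. The first crossing point is likewise a Lipschitz function on $\mathcal C$.

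If the itineraries of two points of $\mathcal C$ first differ in the $n$-th symbol, then their values of $\omega$ at that crossing differ by more than $2$. Hence $|\Delta\psi_0|\ge\kappa L^{-n}$ for a fixed $\kappa>0$, while $|\Delta\Theta|\le2^{2-n}$. So $\Theta$ is H\"older continuous on $\mathcal C$ with exponent $\log2/\log L$. Since $\Theta(\mathcal C)$ is an interval, the dimension of $\mathcal C$ is at least this exponent.

Result \ref{r4} shows that the peaks $\psi(\ba,1),\psi(\ba,1,1),\dots$ cascade to the right of $\psi(\ba)$, and that $\psi(\ba,-1),\psi(\ba,-1,-1),\dots$ cascade to its left. Up to the sign convention, this is the pattern found for the map in \cite{ZHY3}. It therefore holds in the ODEs at every depth, and no hill is missing or repeated.

\subsection{The case of unequal-amplitude initial conditions}
Now let $\dot\zeta_0=0$, and fix $\zeta_0$ and $\dot\psi_0$ with
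\begin{equation}\label{uneq}
\dot\psi_0^2>2h\,e^{\zeta_0},
\end{equation}
so that $H<0$ for every $\psi_0$. The example $\zeta_0=-10$, $\dot\psi_0=-0.01167$ of \cite{ZHY3} satisfies this for $0<\eps\le0.49$. We show that $\Theta$ is never constant on such a family. By Result \ref{r2}(e), the family then contains infinitely many singular peaks and uncountably many trapped orbits.

By the phase flip, we may assume $\dot\psi_0>0$. Let $\Theta_*$ be the address at $\psi_0=-\pi$. Then $\Theta\to\Theta_*$ as $\psi_0\downarrow-\pi$. As $\psi_0\uparrow\pi$ there is one extra crossing at the start, so $\Theta\to(1+\Theta_*)/2$. These limits differ unless $\Theta_*=1$. But if $\Theta_*=1$, the orbit from $\psi_0=-\pi$ has no turning point. Then $\Lambda$ starts at $0$ and increases strictly, which contradicts (\ref{Linf}).

\section{Dynamics of the trapped solutions}
A trapped orbit is a bound state in the sense that it returns to $\zeta\ge0$ infinitely often. We now describe these orbits in the whole phase space.

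\begin{result}\label{r5}
Let $0<\eps<2$ and $H=-1$.
\begin{enumerate}
\item[(a)] Let $(a_n)_{n\in\mathbb Z}$ be a binary sequence with infinitely many sign changes in both directions. There is exactly one point of $\Sigma$ whose $n$-th crossing has sign $a_n$ for all $n\in\mathbb Z$. In particular, the $n$-th iterate of the return map to $\Sigma$ has exactly $2^n-2$ fixed points, all of them hyperbolic.
\item[(b)] The trapped points have zero volume. Almost every orbit escapes with $V>0$.
\end{enumerate}
\end{result}

To prove (a), we shift the indices so that $a_0\ne a_1$, and look for the turning point between these two crossings. By Result \ref{r4}, for each $j$ there is an equal-amplitude orbit with itinerary $(a_{-j},a_{-j+1},\dots)$. Let $z_j$ be its turning point between $a_0$ and $a_1$. These points have $\zeta\ge0$, so by Result \ref{r2}(c) a subsequence converges to some $z$. The point $z$ has $\omega=0$ and thus is not on $\Sigma$. By continuity of $\Theta$, its address is that of $(a_1,a_2,\dots)$. This address is not dyadic, so it determines the itinerary. The same argument for the time-reversed points shows that the past symbols of $z$ are $a_0,a_{-1},\dots$.

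For uniqueness, take two such turning points. Both lie in the half-plane $\{\omega=0,\ a_1s>0\}$, on which $(s,ps)$ are global coordinates. Join them by a straight segment in these coordinates. If $\Delta s\,\Delta(ps)\le0$, then by (\ref{turn}) the segment is a positive curve for one of its orientations. Result \ref{r3}(b) then forces the two points to coincide. Otherwise we apply time reversal, which maps $(s,ps)$ to $(s,-ps)$, and use the past symbols in the same way.

By uniqueness, a nonconstant periodic sequence gives a periodic orbit. Conversely, a periodic orbit is trapped by Result \ref{r2}(a), so its sequence is not constant. This gives the count $2^n-2$, and hyperbolicity follows from Result \ref{r1}(c).

For (b) we use the following theorem. Let a $C^2$ diffeomorphism of a compact manifold preserve an absolutely continuous probability measure $\mu$. Then Pesin's entropy formula holds \cite{Ma}, and consequently the conditional measures of $\mu$ on unstable manifolds have strictly positive densities \cite[Theorem A and Corollary 6.1.4]{LY}. In particular, almost every point with a positive Lyapunov exponent has a neighborhood in its unstable manifold that lies in the support of $\mu$.

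Suppose that the trapped points have positive volume. Each trapped orbit eventually stays in $B_k=\{\zeta\le k,\ |u|\le2\}$ for some integer $k$. So for some $k$, the set $A$ of trapped points whose forward orbit stays in $B_k$ has positive volume. This volume is finite, as in the proof of Result \ref{r2}(d). Since $A$ is forward invariant, normalized volume on $A$ is an invariant measure $\mu$. In the coordinates $(p,\omega,s)$ the vector field is polynomial, and $B_k$ is bounded. After cutting off the field outside a large ball, we can apply the theorem to the time-one map on a three-torus.

Almost every $z\in A$ lies off $\Sigma$ and is recurrent in both time directions. By Birkhoff's theorem, the time average of $|p|$ along its orbit is positive. By (\ref{growth}), $z$ then has a positive Lyapunov exponent. Let $\xi\ne0$ be tangent to its unstable manifold. The variation $\xi$ tends to zero in backward time. By recurrence, $\xi$ is not parallel to the flow, and $Q\to0$ along a sequence of times tending to $-\infty$. Since $Q$ is strictly increasing, $Q(\xi)>0$. So the support of $\mu$ contains a short positive curve through $z$.

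By Result \ref{r3}(b), $\Theta$ is not constant on this curve. By Result \ref{r2}(e), the curve contains a singular point. This is impossible, because orbits in the support of $\mu$ stay in the closure of $B_k$. Hence the trapped points have zero volume. So do the marginal points, by Result \ref{r2}(d), and the singular points, which lie on the surface $\mathcal S$. This proves (b).

\section{The ODEs at and beyond $\eps=2$}
By (\ref{FR}), $F$ is constant along every variation at $\eps=0$, and $R$ is constant at $\eps=2$. So no periodic orbit is hyperbolic at either value. Both cases are complex forms of integrable Toda systems, and the second is the open three-particle chain \cite{Ko}. Beyond $\eps=2$, the instability in Result \ref{r1}(c) is reversed for at least one orbit.

\begin{result}\label{r6}
There is $\eps_1>2$ such that, for every $\eps\in(2,\eps_1)$, the ODEs have a periodic orbit with $H<0$ whose two nontrivial multipliers are nonreal and of modulus one.
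\end{result}

At $\eps=2$, the function $Z=\zeta+i\psi$ satisfies $\ddot Z=2e^Z-e^{\bar Z}$. This is solved by $e^Z=\bar g/g^2$ whenever $g\ddot g-\dot g^2=-\bar g$. For $0<\psi_0<\pi/2$, the choice $g=e^{-4i\psi_0/3}(1+e^{2i\psi_0}\cos\tau)$ gives the equal-amplitude solutions
\[
\zeta=-\log|1+e^{2i\psi_0}\cos\tau|,\qquad \psi=4\psi_0-3\arg(1+e^{2i\psi_0}\cos\tau),
\]
with $H=-1/2$. For $0<\tau<\pi$, the phase $\psi$ increases from $\psi_0$ to $\psi_0+3\pi/2$. The function $\zeta$ increases until $\psi=3\pi/2-2\psi_0$, and then decreases. So at the first crossing, $p>0$ if $\psi_0<\pi/4$ and $p<0$ if $\psi_0>\pi/4$.

By the intermediate value theorem, for $\eps$ near $2$ there is an equal-amplitude solution with $H=-1/2$ which has $p=0$ at its first crossing time $T$. Its initial phase can be chosen to tend to $\pi/4$ as $\eps\to2$. Reflecting this solution about $\tau=0$ and $\tau=T$ shows that it has period $4T$, and that $\zeta$ has period $2T$.

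For $G=e^{-\zeta}F$, system (\ref{FR}) is equivalent to the Hill equation
\[
\mathcal LG:=-\ddot G+\big[p^2+(\eps-1)\dot p\big]G=0 .
\]
Direct differentiation gives
\[
\mathcal L\,e^{(\eps-1)\zeta}=\eps(2-\eps)\,p^2e^{(\eps-1)\zeta}.
\]
Let $\ell_0<\ell_1$ be the lowest periodic and the lowest antiperiodic eigenvalue of $\mathcal L$ for the period $2T$. At $\eps=2$, the function $e^\zeta$ is a positive periodic zero mode, so $\ell_0=0<\ell_1$. For $\eps>2$, the test function $e^{(\eps-1)\zeta}$ shows that $\ell_0<0$. If $\eps$ is close to $2$, then $\ell_1>0$ by continuity. So $0$ lies inside the first stability band $(\ell_0,\ell_1)$ of Hill's equation \cite{MW}. The multipliers over the time $2T$ are therefore $e^{\pm i\vartheta}$, with $\vartheta>0$ and $\vartheta\to0$ as $\eps\to2$. The multipliers of the orbit are $e^{\pm2i\vartheta}$, which proves the result.

\section{Conclusion and discussion}
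We have shown that the weak-interaction ODEs are hyperbolic throughout the interval $0<\eps<2$, which lies between two integrable cases. In this interval, the binary structure that \cite{ZHY3} obtained from the separatrix map is exact and complete. No periodic bound state is stable, and almost every pair of waves with $H<0$ separates.

These results also give a criterion for fractal scattering that involves no approximation. Let $0<\eps<2$, and take a continuous one-parameter family of initial conditions with $H<0$ and $|\psi_0|<\pi$. By Result \ref{r2}(e), exactly one of the following holds:
\begin{enumerate}
\item The address is constant, and the family has at most three itineraries.
\item Two members have different addresses, and the family contains infinitely many singular peaks and uncountably many trapped itineraries.
\end{enumerate}
The first $n$ crossings determine the address to within $2^{-n}$, so the second alternative can be verified by following two orbits for a finite time. It always holds for equal-amplitude initial conditions, and for unequal-amplitude ones that satisfy (\ref{uneq}).

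Some questions remain open. We have not determined the dimension of $\mathcal C$, and Result \ref{r5}(b) does not by itself show that this particular set has zero length. We have shown only linear stability for the orbits of Result \ref{r6}. Finally, the PDE has radiation and strong collisions, which the ODEs omit, and we make no claim about how much of the infinite-time structure survives there.

\end{document}
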